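\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Ques}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\Cdim}{\operatorname{Confdim}}
\newcommand{\CAT}{\operatorname{CAT}}
\numberwithin{equation}{section}

\begin{document}
\title{Regular maps and coarse embeddings of hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every coarse embedding between finitely generated groups is \textit{regular}, meaning Lipschitz and bounded-to-one, and the invariants most often used to rule out coarse embeddings rule out regular maps as well. We show that the existence of a regular map is nevertheless strictly weaker than the existence of a coarse embedding, even among hyperbolic groups. For each $m\geq 2$ we construct a hyperbolic group which admits an injective Lipschitz map into the fundamental group of every closed hyperbolic $(m+1)$-manifold, but no coarse embedding into any Hadamard manifold of dimension less than $2m$. Along the way, we prove that every hyperbolic group whose boundary has conformal dimension less than $n$ maps regularly into $\HH^{n+1}$.
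\end{abstract}

\maketitle

\section{Introduction}

There are two natural ways to say that the geometry of one finitely generated group is contained in that of another. One may ask for a \textit{coarse embedding}: a Lipschitz map which keeps distant points distant. Or one may ask only for a \textit{regular map} in the sense of Benjamini, Schramm and Tim\'ar \cite{BST}: a Lipschitz map whose fibres have bounded cardinality. Subgroup inclusions are coarse embeddings, and coarse embeddings are regular. An individual regular map may distort distances without any bound, as the absolute value map on $\ZZ$ shows.

It is much less clear whether this extra freedom ever makes a difference to \textit{which} groups map into which. The usual obstructions to coarse embeddings cannot detect a difference, because they are obstructions to regular maps too. This is the case for volume growth, for asymptotic dimension and the separation profile \cite{BST}, for the Poincar\'e profiles of Hume, Mackay and Tessera \cite{HMT1,HMT2}, and for the isoperimetric profile of amenable groups \cite{DKLMT}. Tucker-Drob's recent counting obstruction to coarse universality \cite{TD} also proceeds through regular maps. Moreover, the homogeneity of groups works against the obvious examples: if a regular map is uniformly a coarse embedding on arbitrarily large balls, then its translates subconverge to a coarse embedding of the whole group. One is thus led to ask whether a group which maps regularly into another must also coarsely embed in it. We know of no earlier answer to this question.

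Our aim in this paper is to answer it negatively, with both groups hyperbolic. For every $m\geq2$ we exhibit a hyperbolic group $G_m$ which maps regularly into real hyperbolic space $\HH^{m+1}$, but has no coarse embedding into any uniformly contractible space homeomorphic to $\RR^d$ with $d<2m$ (Theorem~\ref{thm:main}). For example, a Cayley graph of $G_2$ is a subgraph of a Cayley graph of any closed hyperbolic $3$-manifold group, although $G_2$ coarsely embeds in no such group.

After fixing terminology in Section~\ref{sec:background}, we show in Section~\ref{sec:regular} that a hyperbolic group maps regularly into $\HH^{n+1}$ whenever its boundary has conformal dimension less than $n$. For Bourdon's buildings, this is a converse to an obstruction of \cite{HMT1}, apart from the case of equality. Bonk and Schramm \cite{BS} embedded every hyperbolic group quasi-isometrically in some $\HH^d$ by means of Assouad's theorem \cite{As}, and we too use Assouad's scheme of summing bump functions over all scales. Choosing the coefficients with the Lov\'asz Local Lemma is an idea from the work of Naor and Neiman \cite{NN}; see also Krauthgamer and Lee \cite{KL} for graphs of polynomial growth. The additional point here is that a bound on \textit{multiplicity} can be passed from one scale to the next without loss, in dimensions too low for any embedding to exist.

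In Section~\ref{sec:groups} we construct the groups $G_m$. They act on spaces obtained by branching $\HH^m$ along $m$ mutually orthogonal families of hyperplanes. The construction is a case of Davis's \cite{Davis}, and generalises that of Bourdon's buildings \cite{Bou2}. By spacing the hyperplanes of each family far apart, we keep the conformal dimension below $m$.

In Section~\ref{sec:obstruction} we show that a single point at which all $m$ families meet is enough to exclude coarse embeddings in dimensions below $2m$. This is the van Kampen obstruction, in the coarse form due to Bestvina, Kapovich and Kleiner \cite{BKK}; we give a direct proof of the case we need. We finish with two open questions.

\section{Regular maps and hyperbolic groups}\label{sec:background}

This section collects the definitions and the two results from the literature which we need about boundaries. All groups carry a word metric from a finite generating set, and all balls are closed.

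\begin{Def}[regular map, coarse embedding]
Let $G$ be a finitely generated group, $E$ a metric space, and $f\colon G\to E$ a Lipschitz map. We call $f$
\begin{enumerate}
\item \textit{regular} if the preimages of balls of radius $1$ have uniformly bounded cardinality;
\item a \textit{coarse embedding} if $d(f(g),f(h))\to\infty$ uniformly as $d(g,h)\to\infty$.
\end{enumerate}
\end{Def}

When $E$ is also a finitely generated group, a Lipschitz map is regular exactly if its fibres have bounded cardinality. Suppose $\Gamma$ acts geometrically (that is, properly and cocompactly by isometries) on $\HH^d$. Composing with a nearest orbit point map turns a regular map into $\HH^d$ into a regular map into $\Gamma$. In the other direction, composing with an orbit map turns a coarse embedding into $\Gamma$ into a coarse embedding into $\HH^d$. The following is a standard use of Hall's marriage theorem.

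\begin{Lem}\label{lem:hall}
Every regular map $f\colon G\to\Gamma$ into a finitely generated non-amenable group is at bounded distance from an injective map.
\end{Lem}

\begin{proof}
Suppose the fibres of $f$ have at most $M$ elements. By non-amenability, there is a ball $B$ in $\Gamma$ such that $|AB|\geq M|A|$ for every finite $A\subseteq\Gamma$. Then $|f(S)B|\geq M|f(S)|\geq|S|$ for every finite $S\subseteq G$. By Hall's theorem for families of finite sets, the sets $f(g)B$ have distinct representatives.
\end{proof}

A compact metric space $Z$ is \textit{Ahlfors $Q$-regular} if it carries a measure for which balls of radius $r\leq\operatorname{diam}Z$ have mass comparable to $r^Q$. Comparing measures then gives a constant $C_0\geq1$ such that, whenever $0<t\leq R$,
\begin{equation}\label{eq:packing}
\text{a $t$-separated subset of a ball of radius $R$ has at most $C_0(R/t)^Q$ points.}
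\end{equation}

\begin{Def}[conformal dimension]
For a non-elementary hyperbolic group $G$, we write $\Cdim(\partial G)$ for the infimum of those $Q$ such that $\partial G$ has an Ahlfors $Q$-regular metric quasisymmetric to a visual metric.
\end{Def}

For a metric space $Z$ of diameter $1$, the \textit{hyperbolic cone} $\Con(Z)$ is the set $Z\times(0,1]$ with the metric
\begin{equation}\label{eq:cone}
\rho\big((z,s),(z',s')\big)=2\log\frac{d(z,z')+\max(s,s')}{\sqrt{ss'}}.
\end{equation}
The next statement combines \cite[Theorems 7.4 and 8.2]{BS} with the fact that quasisymmetries between uniformly perfect spaces are power quasisymmetries \cite[Chapter 11]{Hei}.

\begin{Prop}[Bonk and Schramm]\label{prop:BS}
Let $G$ be a non-elementary hyperbolic group, and let $Z$ be $\partial G$ with an Ahlfors regular metric of diameter $1$ which is quasisymmetric to a visual metric. Then $G$ is quasi-isometric to $\Con(Z)$.
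\end{Prop}

If $X$ is a proper $\CAT(-1)$ space and $b\in X$, then $e^{-(\xi|\eta)_b}$ is a visual metric on $\partial X$ \cite{Bou1}. If $G$ acts geometrically on $X$ and is non-elementary, this metric is Ahlfors regular of dimension the critical exponent of the action \cite{Coo}. Hence we have the following.

\begin{Prop}[Bourdon, Coornaert]\label{prop:entropy}
If a non-elementary group $G$ acts geometrically on a proper $\CAT(-1)$ space $X$, and $b\in X$, then
$$\Cdim(\partial G)\ \leq\ \limsup_{R\to\infty}\frac1R\log\big|\{g\in G: d(b,gb)\leq R\}\big|.$$
\end{Prop}

\section{Regular maps into real hyperbolic space}\label{sec:regular}

We now construct regular maps, by approximating the boundary in $\RR^n$ one scale at a time. In this section $|\cdot|$ denotes the maximum norm on $\RR^n$. We use two probabilistic tools.
\begin{itemize}
\item \textit{McDiarmid's inequality} \cite{McD}. If $S$ is a function of at most $r$ independent random variables, and changing one of them changes $S$ by at most $N$, then $\mathbb P(S\geq\mathbb ES+t)\leq\exp(-2t^2/(rN^2))$ for $t>0$.
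\item \textit{The Local Lemma} \cite[Chapter 5]{AS}. Suppose each of finitely many events has probability at most $p$, is determined by a subset of a fixed family of independent variables, and shares variables with at most $\Delta$ of the other events. If $ep(\Delta+1)\leq1$, then with positive probability none of the events occurs.
\end{itemize}

\begin{Prop}\label{prop:scales}
Let $Z$ be a compact metric space of diameter $1$ satisfying \eqref{eq:packing}, and let $n>Q$ be an integer. Then there are constants $\ell\geq4$, $A$ and $M$, maximal $\ell^{-k}$-separated sets $Z_k\subseteq Z$, and maps $f_k\colon Z\to\RR^n$ such that, with $\delta=2/\ell$, the following hold for all $k\geq0$:
\begin{enumerate}
\item $|f_k(z)-f_k(z')|\leq 2A\cdot2^k\,d(z,z')$ for all $z,z'\in Z$;
\item $|f_{k+1}(z)-f_k(z)|\leq A\delta^k$ for all $z\in Z$;
\item each \emph{$k$-cube} $\delta^k(w+[0,1)^n)$, where $w\in\ZZ^n$, contains $f_k(x)$ for at most $M$ points $x\in Z_k$.
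\end{enumerate}
\end{Prop}

\begin{proof}
We first choose the constants, none of which depends on $k$. Put
$$A=\lceil C_02^Q\rceil,\qquad B=(6A+2)^n,\qquad N=C_0(2\ell)^Q,\qquad B'=(6A/\delta+3)^n.$$
Since $Q<n$, we can take $\ell\geq4$ so large that
\begin{equation}\label{eq:ell}
BN\delta^n=BC_02^{Q+n}\ell^{Q-n}\leq\tfrac12.
\end{equation}
We then take $M\geq C_0$ so large that
\begin{equation}\label{eq:M}
e\cdot\exp\Big(-\frac{M}{2ABN^3}\Big)\cdot\big(ABB'N^2M+1\big)\leq1.
\end{equation}
Let $Z_k$ be any maximal $\ell^{-k}$-separated subset of $Z$; it is finite. The map $f_0=0$ satisfies (1) and (3), since $|Z_0|\leq C_0\leq M$. Assume that $f_k$ has been defined and satisfies (1) and (3).

For $x\in Z_k$, let
$$\varphi_x(z)=\min\big(1,\max(0,\,2-\ell^kd(x,z))\big).$$
This function is $\ell^k$-Lipschitz, equals $1$ on $B(x,\ell^{-k})$, and vanishes outside $B(x,2\ell^{-k})$. By \eqref{eq:packing}, at most $A$ of the functions $\varphi_x$ are non-zero at any given point, and each of them is non-zero at no more than $N$ points of $Z_{k+1}$. Choose vectors $v_x\in[0,1]^n$, for $x\in Z_k$, independently and uniformly at random, and set
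$$f_{k+1}=f_k+\delta^k\sum_{x\in Z_k}\varphi_x\,v_x.$$
Every choice satisfies (2). The added term has Lipschitz constant at most $2A\ell^k\delta^k=2A\cdot2^k$, so every choice also satisfies (1) at level $k+1$. It remains to show that (3) holds at level $k+1$ with positive probability.

For each $y\in Z_{k+1}$ fix a \textit{parent} $y^-\in Z_k$ with $d(y,y^-)\leq\ell^{-k}$. Then $\varphi_{y^-}(y)=1$, so each point of $Z_k$ is the parent of at most $N$ points. Also,
$$|f_{k+1}(y)-f_k(y^-)|\leq A\delta^k+2A\cdot2^k\ell^{-k}=3A\delta^k.$$
Call $y$ a \textit{candidate} for a $(k+1)$-cube $c$ if $f_k(y^-)$ is at distance at most $3A\delta^k$ from $c$. This notion does not involve the random vectors, and only candidates for $c$ can be mapped into $c$ by $f_{k+1}$. The $3A\delta^k$-neighbourhood of $c$ lies in a closed cube of side $(6A+1)\delta^k$, and hence meets at most $B$ of the $k$-cubes. By (3) at level $k$, the cube $c$ therefore has at most $BMN$ candidates. Similarly, each $y$ is a candidate for at most $B'$ cubes.

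Let $S_c$ be the number of $y\in Z_{k+1}$ with $f_{k+1}(y)\in c$. Conditionally on all the vectors other than $v_{y^-}$, the point $f_{k+1}(y)$ is uniformly distributed in a cube of side $\delta^k$. It thus lies in $c$ with probability at most $\delta^n$, and \eqref{eq:ell} gives
$$\mathbb ES_c\leq BMN\delta^n\leq M/2.$$
Say that $v_x$ is \textit{relevant} to $c$ if $\varphi_x(y)\neq0$ for some candidate $y$ for $c$. Then $S_c$ is a function of at most $ABMN$ relevant vectors, and changing one of them changes $S_c$ by at most $N$. By McDiarmid's inequality,
$$\mathbb P(S_c>M)\leq\exp\Big(-\frac{2(M/2)^2}{ABMN\cdot N^2}\Big)=\exp\Big(-\frac{M}{2ABN^3}\Big).$$
Each vector is relevant to at most $NB'$ cubes. So the event $S_c>M$ shares variables with at most $ABB'N^2M$ of the other such events. Only finitely many cubes have candidates, and so by \eqref{eq:M} and the Local Lemma there is a choice of vectors for which $S_c\leq M$ for every $c$.
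\end{proof}

Regarding $f_k$ as taking values in the horosphere at height $\delta^k$ yields the map we want.

\begin{Thm}\label{thm:regular}
Let $G$ be a non-elementary hyperbolic group and $n$ an integer such that $\Cdim(\partial G)<n$. Then $G$ admits a regular map into $\HH^{n+1}$.
\end{Thm}

\begin{proof}
Let $Z$ be $\partial G$ with an Ahlfors $Q$-regular metric as in Proposition~\ref{prop:BS}, where $Q<n$, and fix a quasi-isometry $g\mapsto(z_g,s_g)$ from $G$ to $\Con(Z)$. We keep the notation of Proposition~\ref{prop:scales}. Define $k(g)\geq0$ by $\ell^{-k(g)-1}<s_g\leq\ell^{-k(g)}$, and choose $x(g)\in Z_{k(g)}$ within $\ell^{-k(g)}$ of $z_g$. Using the upper half-space model $\HH^{n+1}=\RR^n\times(0,\infty)$, put
$$F(g)=\big(f_{k(g)}(x(g)),\ \delta^{k(g)}\big).$$

To see that $F$ is Lipschitz, let $g$ and $h$ be adjacent in the Cayley graph, with $k=k(g)\leq k(h)$. Their images in $\Con(Z)$ are at bounded distance. By \eqref{eq:cone} there is therefore a constant $C$, independent of $g$ and $h$, with $k(h)-k\leq C$ and $d(x(g),x(h))\leq C\ell^{-k}$. As $\delta\leq\frac12$, properties (1) and (2) give
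$$\big|f_k(x(g))-f_{k(h)}(x(h))\big|\ \leq\ 2AC\cdot2^k\ell^{-k}+A\sum_{j\geq k}\delta^j\ \leq\ 2A(C+1)\delta^k.$$
Hence the hyperbolic distance from $F(g)$ to $F(h)$ is at most $2A(C+1)\sqrt n+C\log(1/\delta)$.

It remains to bound preimages. If $(k(g),x(g))=(k(h),x(h))$, then by \eqref{eq:cone} the images of $g$ and $h$ in $\Con(Z)$ are within $2\log(3\ell)$ of each other. So the fibres of $g\mapsto(k(g),x(g))$ have bounded diameter in $G$, and thus bounded cardinality. Now the hyperbolic ball of radius $1$ about $(w,t)$ is contained in
$$\{(w',t'): |w'-w|\leq2t,\ t/e\leq t'\leq et\}.$$
It meets the horosphere at height $\delta^k$ for at most three values of $k$. For each of these we have $t\leq e\delta^k$, so the intersection lies over a bounded number of $k$-cubes. By property (3), the ball contains the images of boundedly many pairs $(k(g),x(g))$, and hence of boundedly many elements of $G$.
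\end{proof}

\begin{Rem}
The bound in Theorem~\ref{thm:regular} cannot be raised. Bourdon's buildings have conformal dimensions forming a dense subset of $(1,\infty)$ \cite{Bou2}, and the Poincar\'e profiles computed in \cite{HMT1} show that those with conformal dimension greater than $n$ have no regular map into $\HH^{n+1}$.
\end{Rem}

\section{Branched hyperbolic spaces}\label{sec:groups}

We turn next to the groups to which Theorem~\ref{thm:regular} will be applied. Fix $m\geq2$ for the rest of the paper. We start from a suitable arrangement of hyperplanes in $\HH^m$, obtained by a congruence argument of the kind used by Millson \cite{Mil}.

\begin{Lem}\label{lem:walls}
There are a torsion-free cocompact lattice $\Lambda\leq\operatorname{Isom}(\HH^m)$ and pairwise orthogonal hyperplanes $H_1,\dots,H_m$ through a point $o$, such that the orbits $\mathcal H_i=\Lambda H_i$ have the following properties:
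\begin{enumerate}
\item distinct members of $\mathcal H_i$ are at distance at least $m$;
\item if $i\neq j$, then a member of $\mathcal H_i$ and a member of $\mathcal H_j$ are orthogonal or disjoint;
\item the reflection in any member of any $\mathcal H_i$ preserves every $\mathcal H_j$.
\end{enumerate}
\end{Lem}

\begin{proof}
Use the hyperboloid model for the form $\langle x,y\rangle=-\sqrt2x_0y_0+x_1y_1+\dots+x_my_m$, with standard basis $e_0,\dots,e_m$, and let $H_i=e_i^\perp$ for $1\leq i\leq m$. The matrices over $\ZZ[\sqrt2]$ which preserve the form and the upper sheet make up a cocompact lattice \cite{Bor}. Let $\Lambda$ be its principal congruence subgroup of level $\nu$, where $\nu\geq3$ is an integer with $\nu^2/2-1\geq\cosh m$. It is torsion-free by Minkowski's lemma.

Let $u\in\Lambda e_i$ and $v\in\Lambda e_j$. Then $\langle u,v\rangle=\delta_{ij}+\nu\alpha$ for some $\alpha\in\ZZ[\sqrt2]$. Write a bar for Galois conjugation. The conjugate form is positive definite, and $\bar u$ and $\bar v$ are unit vectors for it, so $|\delta_{ij}+\nu\bar\alpha|\leq1$ and hence $|\bar\alpha|\leq2/\nu$. If $\alpha\neq0$ then $|\alpha\bar\alpha|\geq1$, so $|\alpha|\geq\nu/2$ and $|\langle u,v\rangle|\geq\cosh m$. In this case $u^\perp$ and $v^\perp$ are at distance at least $m$. If $\alpha=0$, then either $i\neq j$ and the hyperplanes are orthogonal, or $i=j$ and $\bar u=\bar v$. This proves (1) and (2).

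The reflection in $H_i$ has integer entries, so it normalises $\Lambda$, and it sends each $e_j$ to $\pm e_j$. It therefore preserves each $\mathcal H_j$, as do its $\Lambda$-conjugates. This proves (3).
\end{proof}

We call the members of $\mathcal H_i$ the \textit{walls of colour $i$}. By (1), the walls form a locally finite family. Let $D$ be the closure of one of the components of their complement, chosen to contain $o$. By (3), $D$ is a strict fundamental domain for the group generated by the reflections in the walls \cite[Chapter 6]{Davis}, and this group preserves colours. Since $\Lambda$ is cocompact and permutes the locally finite family of components, the stabiliser $\Lambda_D$ acts cocompactly on $D$; it also acts freely. Thus $U=\Lambda_D\backslash D$ is a compact hyperbolic manifold with right-angled corners. Its faces are coloured, and the faces through any one point have distinct colours. Let $\pi\colon\HH^m\to U$ be the map which folds $\HH^m$ onto $D$ and then projects to $U$. A point $x$ lies on a wall of colour $i$ exactly when $\pi(x)$ lies on a face of colour $i$.

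\begin{Def}[the groups $G_m$]
Let $Y$ be the quotient of $U\times\{1,2,3\}^m$ obtained by identifying $(u,a)$ with $(u,a')$ whenever $a_i=a_i'$ for every $i$ such that $u$ lies on no face of colour $i$. We give $Y$ the induced length metric, and write $[u,a]$ for the class of $(u,a)$. Let $X$ be the universal cover of $Y$, and $G_m$ its fundamental group.
\end{Def}

The space $Y$ is compact, and it is connected because all the points $[\pi(o),a]$ coincide. Let $K_j$ denote the spherical join of $j$ copies of a three-point space whose points are at mutual distance $\pi$. If $u$ lies on exactly $j$ faces, then a neighbourhood of $[u,a]$ is isometric to a ball about the apex of the hyperbolic cone over $S^{m-j-1}*K_j$. (Here we mean the curvature $-1$ cone of \cite{BH}, and $S^{-1}$ is empty.) Joins of $\CAT(1)$ spaces are $\CAT(1)$, and such cones over them are $\CAT(-1)$ \cite[II.3.14--15]{BH}. By the Cartan--Hadamard theorem \cite[II.4.1]{BH}, $X$ is a proper $\CAT(-1)$ space. So $G_m$, which acts on it freely and geometrically, is a torsion-free hyperbolic group.

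To estimate the growth of $X$, we cover it by copies of $\HH^m$. An \textit{$i$-region} is a component of the complement of the walls of colour $i$. These walls are disjoint, so the $i$-regions form the vertices of a tree, with an edge for each wall. A \textit{labelling} $c$ is a choice, for each $i$, of a proper vertex colouring $c_i$ of this tree by the labels $1,2,3$. It determines a map
$$\bar\iota_c\colon\HH^m\to Y,\qquad x\mapsto\big[\pi(x),(c_1(x),\dots,c_m(x))\big],$$
where $c_i(x)$ is the label of an $i$-region whose closure contains $x$. There is a choice of region only when $x$ is on a wall of colour $i$, and then the $i$th label is immaterial. Near a point lying on $j$ walls, $\bar\iota_c$ is the inclusion of the cone over $S^{m-j-1}*S^0*\dots*S^0=S^{m-1}$, obtained by selecting two points from each factor of $K_j$. It is therefore locally an isometric embedding. Since local geodesics in $X$ are geodesics, every lift of $\bar\iota_c$ to $X$ is an isometric embedding. In particular, $G_m$ is non-elementary.

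Fix $b$ in the interior of $D$, and a point $\tilde b\in X$ over $[\pi(b),(1,\dots,1)]$. Call a labelling \textit{based} if all regions containing $b$ have label $1$. For such a labelling, let $\iota_c\colon\HH^m\to X$ be the lift of $\bar\iota_c$ sending $b$ to $\tilde b$. By uniqueness of path lifting,
\begin{equation}\label{eq:depends}
\text{$\iota_c(x)$ depends only on the labels of the regions which meet the segment $[b,x]$.}
\end{equation}

\begin{Lem}\label{lem:cover}
The space $X$ is the union of the images of the maps $\iota_c$, where $c$ ranges over the based labellings.
\end{Lem}

\begin{proof}
Let $\Omega$ be this union. Since $X$ is connected, it suffices to show that $\Omega$ is closed and open. The set $\Omega\cap B(\tilde b,R)$ is the union of the compact sets $\iota_c(B(b,R))$. By \eqref{eq:depends} there are only finitely many of these, so $\Omega$ is closed.

Now let $c$ be a based labelling and $x\in\HH^m$. Suppose $H$ is a wall through $x$, of colour $i$, and let $a$ be the label of the $i$-region adjacent to $H$ on the same side as $b$. Interchange the two labels other than $a$ on all the $i$-regions on the far side of $H$. The result is again a based labelling, and by \eqref{eq:depends} the point $\iota_c(x)$ is unchanged. If $x$ lies on $j$ walls, we may do this for any subset of them. The images of a small ball about $x$ under the resulting $2^j$ maps cover all $3^j$ sectors around $\iota_c(x)$. So $\Omega$ is open.
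\end{proof}

\begin{Prop}\label{prop:confdim}
We have $\Cdim(\partial G_m)\leq m-1+\log2<m$.
\end{Prop}

\begin{proof}
There is a constant $C$ such that, for each $R\geq1$, the ball $B(b,R)\subseteq\HH^m$ is covered by at most $Ce^{(m-1)R}$ unit balls with centres in $B(b,R)$. Let $y$ be one of these centres. By Lemma~\ref{lem:walls}(1), the segment $[b,y]$ meets at most $R/m+1$ walls of each colour, and so at most $R+m$ walls in all. At each wall there are two possibilities for the next label, so by \eqref{eq:depends} the point $\iota_c(y)$ takes at most $2^{R+m}$ values as $c$ varies.

Each $\iota_c$ is an isometric embedding taking $b$ to $\tilde b$. By Lemma~\ref{lem:cover}, the ball $B(\tilde b,R)$ is therefore covered by at most $2^mCe^{(m-1+\log2)R}$ unit balls. Unit balls in $X$ contain boundedly many points of the orbit $G_m\tilde b$, and the result follows from Proposition~\ref{prop:entropy}.
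\end{proof}

\section{An obstruction to coarse embeddings}\label{sec:obstruction}

In this final section we show that $G_m$ needs $2m$ dimensions for a coarse embedding. As in \cite{BKK}, the reason is that $X$ contains a cone over van Kampen's complex $K_m$. We record this in a form suited to the Borsuk--Ulam theorem. Here $\|\cdot\|$ is the Euclidean norm.

\begin{Lem}\label{lem:antipodal}
There is a continuous map $\sigma\colon\RR^{2m}\to X$ such that $d(\sigma(\xi),\sigma(-\xi))\geq\|\xi\|/\sqrt2$ for all $\xi\in\RR^{2m}$.
\end{Lem}

\begin{proof}
Let $T$ be the tripod consisting of three copies of $[0,\infty)$, its \textit{legs}, glued at $0$. Write a point of $T^m$ as $t=((a_1,s_1),\dots,(a_m,s_m))$, where $a_i\in\{1,2,3\}$ and $s_i\geq0$, and put $\|t\|=(\sum_is_i^2)^{1/2}$. Call $t$ and $t'$ \textit{disjoint} if $a_i\neq a'_i$ whenever $s_is'_i\neq0$.

We first map $T^m$ into $X$. Let $n_i$ be the unit normal to $H_i$ at $o$ on the side containing $D$, and put $x(t)=\exp_o(\sum_is_in_i)$. For each $i$ and each $a\in\{1,2,3\}$, fix a proper colouring $c_{i,a}$ of the tree of $i$-regions in which the region containing $b$ has label $a$. Define
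$$\bar\kappa(t)=\big[\pi(x(t)),\big(c_{1,a_1}(x(t)),\dots,c_{m,a_m}(x(t))\big)\big]\in Y.$$
If $s_i=0$ then $x(t)\in H_i$, so the value does not depend on $a_i$. Thus $\bar\kappa$ is well defined and continuous. As $T^m$ is contractible, it lifts to a map $\kappa\colon T^m\to X$.

For fixed $a_1,\dots,a_m$, the map $\bar\kappa$ is $t\mapsto x(t)$ followed by one of the maps $\bar\iota_c$. Hence $\lambda\mapsto\kappa(\lambda t)$, for $\lambda\geq0$, is a geodesic of speed $\|t\|$. For $t\neq0$, its initial direction is the point $t/\|t\|$ of the link $K_m$ of $\kappa(0)$. If $t$ and $t'$ are disjoint and non-zero, then by the definition of the spherical join, the cosine of the angle between their directions is $-\sum_is_is'_i/(\|t\|\|t'\|)\leq0$. Since $X$ is $\CAT(0)$, it follows that
\begin{equation}\label{eq:disjoint}
d(\kappa(t),\kappa(t'))^2\geq\|t\|^2+\|t'\|^2\qquad\text{for all disjoint }t,t'\in T^m.
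\end{equation}
(This is immediate if one of $t$ and $t'$ is $0$.)

Next we map the plane to $T$. Let $u_1,u_2,u_3\in\RR^2$ be unit vectors with sum zero. Given $\eta\in\RR^2$, list the three numbers $\eta\cdot u_a$ as $\alpha\geq\beta\geq\gamma$. Let $P(\eta)\in T$ be the point at distance $\alpha-\beta$ from $0$ on a leg $a$ with $\eta\cdot u_a=\alpha$. The leg is ambiguous only when this distance is zero, so $P$ is well defined and continuous. The point $P(-\eta)$ is at distance $\beta-\gamma$ from $0$ on a leg attaining $\gamma$. In particular, if $P(\eta)$ and $P(-\eta)$ are both non-zero then they are on different legs. Moreover, $\alpha\geq\|\eta\|/2$ and $\gamma\leq-\|\eta\|/2$, so
$$(\alpha-\beta)^2+(\beta-\gamma)^2\geq\tfrac12(\alpha-\gamma)^2\geq\tfrac12\|\eta\|^2.$$

Finally, for $\xi=(\xi_1,\dots,\xi_m)\in(\RR^2)^m$, put $\sigma(\xi)=\kappa(P(\xi_1),\dots,P(\xi_m))$. The points of $T^m$ corresponding to $\xi$ and $-\xi$ are disjoint. Summing the last inequality over the $m$ coordinates and applying \eqref{eq:disjoint} gives the required bound.
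\end{proof}

A metric space is \textit{uniformly contractible} if for every $r$ there is an $r'$ such that every ball of radius $r$ can be contracted within the concentric ball of radius $r'$. Examples include Hadamard manifolds and the universal covers of closed aspherical Riemannian manifolds.

\begin{Thm}\label{thm:main}
For every $m\geq2$, the group $G_m$ is a torsion-free hyperbolic group with the following properties.
\begin{enumerate}
\item It admits a regular map into $\HH^{m+1}$, and an injective Lipschitz map into every cocompact lattice $\Gamma\leq\operatorname{Isom}(\HH^{m+1})$.
\item It admits no coarse embedding into any uniformly contractible metric space homeomorphic to $\RR^d$ with $d<2m$.
\end{enumerate}
In particular, for each such $\Gamma$ there is a regular map $G_m\to\Gamma$, but there is no coarse embedding of $G_m$ into $\Gamma$, or even into $\Gamma\times\ZZ^{m-2}$.
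\end{Thm}

\begin{proof}
Proposition~\ref{prop:confdim} and Theorem~\ref{thm:regular} give a regular map from $G_m$ into $\HH^{m+1}$, and hence into $\Gamma$. Since $\Gamma$ is non-amenable, (1) follows from Lemma~\ref{lem:hall}.

For (2), suppose $G_m$ coarsely embeds in such a space $E$. Precomposing with a quasi-isometry $X\to G_m$, we obtain a map $F\colon X\to E$ and a constant $C$ such that $d(F(x),F(x'))\leq C$ whenever $d(x,x')\leq1$, while $d(F(x),F(x'))\to\infty$ uniformly as $d(x,x')\to\infty$.

Let $S_R$ be the sphere of radius $R$ about the origin in $\RR^{2m}$. Triangulate it so finely that $\sigma$ maps each simplex to a set of diameter at most $1$. Define $\psi\colon S_R\to E$ to agree with $F\sigma$ on the vertices, and extend it continuously over successive skeleta using uniform contractibility. There are only $2m-1$ steps, so the images of the simplices have diameter at most a constant $C'$ which does not depend on $R$. Thus $d(\psi(\xi),F\sigma(\xi))\leq C+C'$ for all $\xi\in S_R$.

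As $d\leq2m-1$, the Borsuk--Ulam theorem provides $\xi\in S_R$ with $\psi(\xi)=\psi(-\xi)$. Then
$$d\big(F\sigma(\xi),F\sigma(-\xi)\big)\leq2(C+C'),\qquad\text{whereas}\qquad d\big(\sigma(\xi),\sigma(-\xi)\big)\geq R/\sqrt2$$
by Lemma~\ref{lem:antipodal}. For large $R$ this is a contradiction, which proves (2).

The last assertion follows because $\Gamma\times\ZZ^{m-2}$ contains $\Gamma$ and acts geometrically on the Hadamard manifold $\HH^{m+1}\times\RR^{m-2}$, whose dimension is $2m-1$.
\end{proof}

\begin{Rem}
Take a finite generating set of $\Gamma$ containing a sufficiently large ball. The injective Lipschitz map of Theorem~\ref{thm:main} then realises a Cayley graph of $G_m$ as a subgraph of the corresponding Cayley graph of $\Gamma$. Thus the distances in a Cayley subgraph may be distorted so badly that no other choice of map can repair them.
\end{Rem}

Our construction depends on the branching of hyperbolic boundaries, and it produces regular maps in one direction only. This leaves two natural questions.

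\begin{Ques}
Are there finitely generated \emph{amenable} groups $G$ and $H$ such that $G$ maps regularly into $H$, but does not coarsely embed in $H$?
\end{Ques}

\begin{Ques}
If each of two finitely generated groups maps regularly into the other, must each coarsely embed in the other?
\end{Ques}

\end{document}
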